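\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\Dc}{\overline{\mathbb D}}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\tE}{\widetilde E}
\newcommand{\tM}{\widetilde M}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\Rea}{Re}

\begin{document}
\title{Exponential bounds on the number of equilibria for almost every analytic interaction in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
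\maketitle

\begin{abstract}
The energy landscape theory of liquids and glasses assumes that $N$ identical particles with short-range forces have at most $e^{O(N)}$ mechanically stable arrangements. We prove this bound, which goes back to Stillinger and Weber, for almost every analytic pair potential of finite range and all equilibria with a rigid bond network. These include all equilibria whose cavities are small compared with the range. If a typical periodic external potential is added, however weak, no rigidity is needed. The same bound holds for translation-invariant analytic spin systems on $\Z^d$. The estimates are uniform in the boundary condition.

The proof follows the complex variety of equilibria of a box through a dyadic hierarchy of boxes. A Jensen-type inequality shows that merging boxes multiplies the volume of this variety by a factor whose exponent counts only the interface variables. The main step is a lower bound on the forces that holds for all boundary data at once.
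\end{abstract}

\tableofcontents

\section{Introduction}

The energy landscape of $N$ identical particles with pair potential $\phi$ is described by the function
\begin{equation}\label{eq:energy}
 E(x_1,\dots,x_N)=\sum_{i<j}\phi(\|x_i-x_j\|),\qquad x_i\in\R^d .
\end{equation}
Its critical points are the \emph{equilibria}, and its local minima are the \emph{inherent structures} of Stillinger and Weber \cite{SW82}. Much of the theory of supercooled liquids, glasses and atomic clusters is formulated in terms of these points \cite{Wal03}. Its starting point is the assertion that their number, up to relabeling, grows exponentially with $N$ \cite{SW82,Sti99}.

This assertion has two halves:
\begin{enumerate}
\item \emph{Lower bound:} there are at least $e^{cN}$ inherent structures. This depends on the model, since one has to produce many stable arrangements.
\item \emph{Upper bound:} there are at most $e^{CN}$, so that the configurational entropy per particle is finite. Stillinger \cite{Sti99} supports this by physical arguments, and it is a standard working assumption for generic models \cite{Kas08}.
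\end{enumerate}

The upper bound does not follow from compactness. The particles can be located to a fixed precision in $e^{O(N)}$ ways, but nearly degenerate equilibria can lie arbitrarily close together. For polynomial interactions of finite range, B\'ezout's theorem bounds the number of isolated equilibria. For smooth interactions the bound can fail, even for a chain and even on a locally residual set \cite{AFMT15}. To our knowledge it has not been established for a typical analytic interaction in any dimension $d\ge2$.

We prove it when ``typical'' is understood in the sense of measure:
\begin{enumerate}
\item \emph{Pair potentials.} For almost every analytic $\phi$ of finite range, \eqref{eq:energy} has at most $e^{CN}$ rigid equilibria, of any Morse index, degenerate or not.
\item \emph{Periodic backgrounds and lattices.} For every analytic interaction of finite range and almost every periodic one-body potential, the total number of equilibria is at most exponential in the volume.
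\end{enumerate}
There is no spatial disorder in either statement. One function of one variable is perturbed once, and it then acts on every bond or site of systems of every size.

\subsection{Model and main theorems}

Fix $d\ge2$, radii $0<r_0<r_c$ and an integer $m\ge2$. Let $\Omega\subset\C$ be a bounded open neighborhood of $[r_0^2,r_c^2]$, symmetric under conjugation. Let $\mathcal A$ be the Banach space of bounded holomorphic functions on $\Omega$ that are real on $\Omega\cap\R$. For $g\in\mathcal A$ put
\begin{equation}\label{eq:phi}
 \phi_g(r)=(r_c^2-r^2)^m\,g(r^2)\quad(r\le r_c),\qquad \phi_g(r)=0\quad (r>r_c).
\end{equation}
The shifted-force truncations of the Lennard-Jones and Morse potentials have this form with $m=2$.

A \emph{configuration} is a subset of $\R^d$ with mutual distances at least $r_0$. A \emph{bond} is a pair at distance less than $r_c$. We consider two settings.
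\begin{itemize}
\item A \emph{cluster} is a configuration of $N$ particles, taken up to isometry. It is an equilibrium if all forces vanish.
\item In a \emph{container} $[0,L]^d$ with $L\ge1$, we fix a configuration $\omega$ of frozen particles outside the container. An equilibrium is a set $X\subset[0,L]^d$ of mobile particles, of any cardinality, such that $X\cup\omega$ is a configuration and the force on every mobile particle vanishes.
\end{itemize}

Call a family of at most $d$ bonds at a particle \emph{$\eta$-independent} if the matrix whose rows are the bond vectors has all singular values at least $\eta$. A cluster is \emph{$\eta$-rigid} if its particles can be ordered so that the $k$-th has $\min(k-1,d)$ $\eta$-independent bonds to earlier particles. In a container, $X$ is \emph{$\eta$-rigid} if it can be ordered so that each particle has $d$ $\eta$-independent bonds to earlier or frozen particles. Such orderings are known as laterations in network localization \cite{Asp06}.

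Fix $\kappa>0$, as small as we like. Let $\xi_0,\xi_1,\dots$ be independent and uniform on $[-1,1]$, and set
\begin{equation}\label{eq:psi}
 \psi_\xi(u)=\kappa\sum_{k\ge0}\xi_k\frac{u^k}{k!}.
\end{equation}

\begin{theorem}[Pair potentials]\label{thm:pair}
Fix $g\in\mathcal A$ and $\eta>0$. There is a random variable $Z=Z(\xi)$ satisfying
\begin{equation}\label{eq:tail}
 \Prob(Z>t)\le Ce^{-t^c}\qquad(t>0)
\end{equation}
for some $C,c>0$, such that almost surely the potential $\phi_{g+\psi_\xi}$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item For every $N$, there are at most $Z^N$ $\eta$-rigid equilibrium clusters of $N$ particles.
\item For every $L\ge1$ and every $\omega$, there are at most $Z^{L^d}$ $\eta$-rigid equilibria in the container.
\end{enumerate}
\end{theorem}

At fixed density $L^d$ is proportional to $N$, so (b) is the bulk form of the bound. Rigidity is automatic in a dense phase. If every closed ball of radius $R\le r_c/(7d)$ centered within distance $r_c$ of the container meets $X\cup\omega$, then $X$ is $R$-rigid (Lemma~\ref{lem:dense}).

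The second theorem has no rigidity hypothesis. For $x\in\R^q$ define the periodic function
\[
 V_\xi(x)=\sum_{k=1}^q\bigl[\psi_\xi(\cos2\pi x_k)+\psi_\xi(\sin2\pi x_k)\bigr].
\]

\begin{theorem}[Periodic backgrounds and lattices]\label{thm:periodic}
In each of the following settings, there is a random variable $Z$ satisfying \eqref{eq:tail} for which the stated bound holds almost surely.
\begin{enumerate}[label=(\alph*)]
\item Fix $g\in\mathcal A$ and a real-analytic $\Z^d$-periodic function $V$. Particles with pair potential $\phi_g$ in the external potential $V+V_\xi$ have at most $Z^{L^d}$ equilibria in the container, for every $L\ge1$ and every $\omega$.
\item Fix a finite set $W\subset\Z^d$ and a real-analytic function $\Phi$ on $((\R/\Z)^q)^W$. Consider spins $\sigma_i\in(\R/\Z)^q$ with formal energy
\[
 \sum_{i\in\Z^d}\bigl[\Phi\bigl((\sigma_{i+j})_{j\in W}\bigr)+V_\xi(\sigma_i)\bigr].
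\]
For every finite $\Lambda\subset\Z^d$ and every choice of the spins outside $\Lambda$, the energy has at most $Z^{|\Lambda|}$ critical points in the spins of $\Lambda$.
\end{enumerate}
\end{theorem}

We add two comments.
\begin{itemize}
\item The law of $\psi_\xi$ has compact support in $\mathcal A$, and $g$ is arbitrary. Thus Theorem~\ref{thm:pair} holds for almost every $g$ in the sense of prevalence \cite{HSY92}.
\item The exponential order cannot be lowered. In Theorem~\ref{thm:periodic}(a), let $r_0<1$, $\omega=\emptyset$ and $V(x)=-\lambda\sum_k\cos2\pi x_k$ with $\lambda$ large. For any set of integer points in $(0,L)^d$, minimize the energy with one particle in a small closed ball around each point. The minimum is interior, so there are at least $2^{(L-1)^d}$ local minima.
\end{itemize}

\subsection{Prior and related work}

The general upper bounds available for counting equilibria rely on a special form of the interaction. The Thom--Milnor bound \cite{Mil64} applies to algebraic potentials; see \cite{Zol23} for several examples. Khovanskii's theorem \cite{Kho91} applies to Pfaffian potentials, such as the truncated Morse potential, and gives $e^{O(N^2)}$ nondegenerate equilibria. Neither applies to a general analytic function.

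For lattice systems, Bertelson and Gromov \cite{BG04} give Morse-theoretic lower bounds on the number of critical points. Asaoka, Fukaya, Mitsui and Tsukamoto \cite{AFMT15} treat upper bounds for chains. They obtain exponential growth on a dense set of smooth interactions, and faster growth on a residual subset of an open set. This parallels the theorems of Artin and Mazur \cite{AM65} and Kaloshin \cite{Kal00} on periodic points. For prevalent maps, Kaloshin and Hunt \cite{KH07} obtain bounds of the form $\exp(Cn^{1+\delta})$. A chain meets its surroundings through boundedly many variables, while for $d\ge2$ a box has an unbounded number of boundary variables. This is the difficulty that we have to overcome.

For random landscapes with enough independent disorder, the Kac--Rice formula gives exponential bounds; see for instance \cite{ABC13}. It needs a joint density for all the forces. In our setting there is in general none, because equal bonds carry equal tensions.

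Our proof uses several known ideas. Growth estimates alone cannot bound the zeros of a holomorphic map in several variables \cite{CS72}. They can once the map is bounded below around its zeros, as in \cite[Theorem~1.7]{BPPSS24}. Han, Shen and Wu \cite[Proposition~3.1 and Section~6]{HSW26} obtain such a lower bound by anti-concentration and use it to count the critical points of a random function in fixed dimension. Proposition~\ref{prop:jensen} is a version of these counting bounds on analytic sets, with explicit dependence on the dimension, proved by the method of Chern, Levine and Nirenberg \cite{CLN69}. Our probabilistic estimate is a quantitative Sard argument in the style of Yomdin \cite{Yom83}. The hierarchy of boxes is that of nested dissection \cite{Geo73}, with the shifting device of \cite{HM85}.

\paragraph{Notations}
We write $\|\cdot\|$ for the Euclidean norm on $\R^d$ and $|\cdot|$ for the maximum norm on $\C^n$. Diameters in $\C^n$ refer to $|\cdot|$. The open and closed polydiscs of radius $r$ about the origin are $\D_r$ and $\Dc_r$, with the index set as a superscript when needed. The volume $\vol(X)$ of an analytic set of pure complex dimension $k$ is its $2k$-dimensional Hausdorff measure, which is its cardinality if $k=0$. Lebesgue measure on $\C^0$ is counting measure. Constants $C$ depend only on the fixed data, and not on $\xi$ or on the size of the system.

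\paragraph{Organization of the paper}
Section~\ref{sec:local} states a general theorem on local systems, and Section~\ref{sec:outline} outlines its proof. Section~\ref{sec:discussion} discusses its limits. Sections~\ref{sec:forces} and~\ref{sec:volume} prove the probabilistic estimate and the volume estimate, which are combined in Section~\ref{sec:proofs}. Appendix~\ref{app:aux} contains three auxiliary proofs.

\section{Local systems and rigidity condition}\label{sec:local}

Fix an integer $\Delta\ge2$ and a nonzero polynomial $w$. Fix also a finite list $\mathcal F$ of pairs $(f,u)$ of bounded holomorphic functions, each pair defined on a polydisc $\D_4$ in at most $\Delta$ variables.

A \emph{local system} consists of finitely many scalar variables and finitely many terms. Each variable has a location in $\R^d$. It is either \emph{free} or \emph{frozen}, and each frozen variable is assigned a value in $[-1,1]$. Each term $t$ is a pair $(f_t,u_t)$ obtained by substituting some of the variables into a member of $\mathcal F$. The energy is
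\begin{equation}\label{eq:local}
 E=\sum_t\bigl[f_t+w(u_t)\psi_\xi(u_t)\bigr].
\end{equation}
We require two conditions.
\begin{enumerate}
\item[(L)] \emph{Locality.} Each unit cube contains at most $\Delta$ variables. Each variable occurs in at most $\Delta$ terms. Variables in a common term are at distance at most $\Delta$.
\item[(R)] \emph{Rigidity.} Let $B$ be a nonempty set of free variables. If $x,x'\in\Dc_3$ are two assignments of all the variables that agree outside $B$, then
\[
 |x-x'|\le\Delta^{|B|}\max_t|u_t(x)-u_t(x')|.
\]
\end{enumerate}

\begin{theorem}\label{thm:local}
There is a random integer $p_0=p_0(\xi)\ge2$ with $\Prob(p_0>t)\le Ce^{-t/2}$ such that, almost surely, the energy of every local system with $n$ free variables has at most $p_0^{Cn}$ critical points in $\Dc_2^{\,n}$.
\end{theorem}

A \emph{block} is a nonempty set $B$ of free variables. The \emph{terms of $B$} are those involving a variable of $B$, and $E^B$ is their contribution to \eqref{eq:local}. We write $z\in\C^B$ for the variables of $B$ and $y$ for all other variables in these terms. The free ones among the latter form the \emph{boundary} $\partial B$. The forces in $B$ are
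\[
 F(z,y)=\nabla_zE^B(z,y).
\]
Each component of $F$ is bounded by $C$ and is $C$-Lipschitz on $\Dc_3$.

The \emph{size} of $B$ is the larger of the number of its terms and the number of variables $(z,y)$. It is at most $\Delta^2|B|$. The \emph{type} of $B$ records its terms and the subset $B$, up to renaming the variables. Since $\mathcal F$ is finite, blocks of size at most $\ell$ have at most $e^{C\ell^2}$ types, over all local systems.

\section{Proof outline}\label{sec:outline}

Our counting tool is the following Jensen-type bound, proved in Appendix~\ref{app:jensen}. The exponent in it is the dimension of $X$, while the ambient dimension enters only the base.

\begin{proposition}\label{prop:jensen}
Let $X$ be a closed analytic subset of $\D_r^\nu$ of pure dimension $k\ge1$. Let $G:\D_r^\nu\to\C^k$ be holomorphic with $|G|\le1$. Let $p\ge1$ and $0<\delta<r/2$, and suppose that every connected subset of $\{x\in X:|G(x)|\le e^{-p}\}$ has diameter less than $\delta$. Then
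\[
 \#\{x\in X\cap\D_{r-2\delta}:G(x)=0\}\le\bigl(C\nu^4p/\delta^2\bigr)^k\vol(X),
\]
where $C$ is an absolute constant.
\end{proposition}

We can verify the hypothesis for the forces of a block of size $\ell$ when $p$ is a power of $\ell$. Applied directly to the whole system, the proposition would then give only $n^{O(n)}$. To remove the logarithm from the exponent, we follow the variety of equilibria of a block, with its boundary left free:
\begin{equation}\label{eq:Y}
 Y_B(r)=\{x\in\D_r^{B\cup\partial B}:F(x)=0\},\qquad v_B(r)=\vol Y_B(r).
\end{equation}
Here the frozen variables take their assigned values. The proof has three steps.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item \emph{Lower bound on the forces.} Almost surely, for all boundary data, the forces cannot stay below $e^{-p}$ on a connected set of diameter larger than $e^{-\sqrt p}$ (Proposition~\ref{prop:small}). To deal with all boundary data at once, we form a linear combination of copies of the block that exerts no net force on the boundary.
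\item \emph{Merging blocks.} If $B$ is partitioned into $B_1,\dots,B_h$, then $Y_B$ is cut out of $\prod_aY_{B_a}$ by linear equations. The product has dimension only $k=\sum_a|\partial B_a|$. Hence merging costs a factor $\ell^{O(k)}$ (Proposition~\ref{prop:merge}).
\item \emph{Summation over scales.} For boxes of side $2^j$ we have $\log\ell=O(j+1)$, and the boundaries of all the boxes contain $O(n2^{-j})$ variables on average. The logarithm of the total cost is $O(n\sum_j(j+1)2^{-j})=O(n)$.
\end{enumerate}

\section{Discussion}\label{sec:discussion}

\paragraph{The role of rigidity.}
A pair potential sees only bond lengths. If a bond network can flex without changing these lengths, no perturbation of the potential pins it, and equilibria need not be isolated. A nearly flexible network can be as badly conditioned as its geometry allows. Condition (R) excludes both possibilities. A one-body potential sees the positions themselves, which is why Theorem~\ref{thm:periodic} needs no such hypothesis.

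\paragraph{Further questions.}
Our results leave the following parts of the problem open.
\begin{itemize}
\item For a pure pair potential, we do not bound the number of isolated equilibria that fail to be $\eta$-rigid.
\item Finite range is essential in step (ii). We prove nothing for untruncated potentials, and an almost sure statement does not cover any one prescribed potential.
\item We do not show that the exponential growth rate exists as a limit, or that it is positive for a given model.
\end{itemize}

\section{Lower bound on the forces}\label{sec:forces}

Let $c_0\ge2$ be the absolute constant in Lemma~\ref{lem:select} below, and put $A=10c_0$.

\begin{proposition}\label{prop:small}
There is a random integer $p_0\ge2$ with $\Prob(p_0>t)\le Ce^{-t/2}$ such that the following holds. Let $p\ge p_0$ be an integer, let $B$ be a block of size at most $p^{1/A}$ in any local system, and let $y\in\Dc_3$. Then every connected subset of
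\[
 \{z\in\Dc_3^B:|F(z,y)|\le e^{-p}\}
\]
has diameter at most $e^{-\sqrt p}$.
\end{proposition}

The conclusion survives increasing $p_0$. We therefore always take $p_0$ above a deterministic threshold, and freely assume that $p$ is large.

\subsection{Semialgebraic selections and polynomial approximation}

A \emph{selection} for a set $S$ and a projection $\pi$ is a map $s$ into $S$ with $\pi\circ s=\mathrm{id}$. The next lemma follows from effective quantifier elimination; see Appendix~\ref{app:select}.

\begin{lemma}\label{lem:select}
There is an absolute constant $c_0\ge2$ with the following property. Let $m,n\ge1$ and $D\ge2$. Let $S\subset[-D,D]^{m+n}$ be defined by at most $D$ non-strict polynomial inequalities of degree at most $D$. Let $\pi$ be the projection to the first $m$ coordinates, and put $K=D^{(m+n)^{c_0}}$.
\begin{enumerate}[label=(\alph*)]
\item If $m=1$, then up to finitely many points $\pi(S)$ is a union of at most $K$ disjoint open intervals. Over them there is an analytic selection $s$ with $\int|\dot s|_1\le K$, where $|\cdot|_1$ is the $\ell^1$ norm.
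\item If $\meas\pi(S)=v>0$, then $\pi(S)$ contains a closed cube of side $v/K$ over which there is a continuous semialgebraic selection.
\end{enumerate}
\end{lemma}

Let $B$ have size at most $\ell$, where $4\le\ell\le p^{1/A}$. We use the abbreviations
\[
 \eps=e^{-p},\qquad\rho=e^{-\sqrt p},\qquad K_p=e^{p^{1/4}},\qquad q=\ell+2 .
\]
We will apply Lemma~\ref{lem:select} with $D=O(p)$ and $O(\ell^2)$ real variables. Then $\log K=O(p^{1/5}\log p)$, so $K\le K_p$. Likewise $e^{C\ell^3}\le K_p$.

The dependence of the energy on $\xi$ is through the moments
\[
 M_k=\sum_tw(u_t)u_t^k,\qquad E^B=\sum_tf_t+\sum_{k\ge0}\frac{\kappa\xi_k}{k!}M_k,
\]
where $t$ runs over the terms of $B$. Let $\tE$ and $\tM_k$ be the Taylor polynomials of $E^B$ and $M_k$ at the origin, of degree $C_1p$. Each term is holomorphic on $\D_4$ and involves at most $\Delta$ variables. By Cauchy's estimates, we can fix $C_1$ so that on $\Dc_3$, uniformly in $\xi$,
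\begin{equation}\label{eq:trunc}
 |F-\nabla_z\tE|\le\eps/4,\qquad|M_k-\tM_k|\le\eps/4\quad(0\le k<q\ell).
\end{equation}
The polynomial $\tE$ is affine in $\xi_k$, with slope $(\kappa/k!)\tM_k$.

\subsection{Independence of moments along a connected set}

\begin{lemma}\label{lem:moments}
Fix $y\in\Dc_3$, and let $\Gamma\subset\Dc_3^B$ be connected with diameter greater than $\rho$. There are $z^1,\dots,z^q\in\Gamma$ such that every $c\in\C^q$ with $|c|=1$ satisfies
\[
 \max_{0\le k<q\ell}\Bigl|\sum_ic_iM_k(z^i,y)\Bigr|\ge(\rho e^{-C\ell})^{C\ell^2}.
\]
\end{lemma}

\begin{proof}
By (R), there is a term whose function $u$ takes two values on $\Gamma$ at distance at least $\rho\Delta^{-\ell}$. Put $Q=(2\ell+1)q+\deg w$ and $\tau=\rho\Delta^{-\ell}/(3Q)$. Since $u(\Gamma)$ is connected, there are $Q$ points of $\Gamma$ whose $u$-values are pairwise at least $3\tau$ apart. To each point attach the closed disc of radius $\tau$ about its $u$-value. These discs are disjoint. Discard the at most $\deg w$ points whose discs contain a zero of $w$.

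Call the numbers $u_t(z,y)$ the \emph{atoms} of $z$. Draw an arrow from one remaining point to another if the disc of the second contains an atom of the first. All out-degrees are at most $\ell$, so every subgraph has a vertex of degree at most $2\ell$. A greedy choice gives $q$ points $z^1,\dots,z^q$ with no arrows between them.

Write $u_{it}=u_t(z^i,y)$ and $m_k=\sum_ic_iM_k(z^i,y)$, and consider
\[
 H(\zeta)=\sum_{i,t}\frac{c_iw(u_{it})}{\zeta-u_{it}}=\sum_{k\ge0}m_k\zeta^{-k-1},\qquad
 P(\zeta)=\prod_{i,t}(\zeta-u_{it}).
\]
The degree $n_0$ of $P$ is at most $q\ell$. The product $PH$ is a polynomial, and its coefficients involve only those $m_k$ with $k<n_0$. The atoms are bounded by $C$. Hence $|PH|\le C^{n_0}\max_{k<n_0}|m_k|$ on all our discs.

Choose $i$ with $|c_i|=1$. There is a circle $\gamma$ concentric with the disc of $z^i$, of radius between $\tau/4$ and $\tau/2$, at distance at least $\tau/(16\ell)$ from all atoms of $z^i$. Indeed, these atoms exclude a set of radii of measure at most $\tau/8$. The atoms of the other $z^{i'}$ and the zeros of $w$ lie outside $\gamma$, at distance at least $\tau/2$ from it. Therefore
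\[
 \frac1{2\pi\mathrm i}\oint_\gamma\frac{H(\zeta)}{w(\zeta)}\,d\zeta=c_i\cdot\#\{t:u_{it}\text{ is inside }\gamma\},
\]
which has modulus at least $1$. On $\gamma$ we have $|Pw|\ge C^{-1}(\tau/16\ell)^{n_0+\deg w}$. Writing $H/w=PH/(Pw)$ gives
\[
 1\le C^{n_0}(16\ell/\tau)^{n_0+\deg w}\max_{k<n_0}|m_k|,
\]
and the lemma follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:small}}

Fix a large $p$, put $\ell=\lfloor p^{1/A}\rfloor$, and fix a type of size at most $\ell$. Suppose that for a given $\xi$ the conclusion fails for some $y$ and some connected set $\Gamma$. By \eqref{eq:trunc}, $|\nabla_z\tE|\le2\eps$ on $\Gamma$.

\paragraph{Step 1: the energy is almost constant on $\Gamma$.}
Apply Lemma~\ref{lem:select}(a) to
\[
 S_1=\{(t,z):z\in\Dc_3^B,\ |\nabla_z\tE(z,y)|\le2\eps,\ t=\Rea\tE(z,y)\}.
\]
Differentiating the last equation along the selection gives $1\le2\eps|\dot z|_1$. Hence $\meas\pi(S_1)\le2K_p\eps$. The values of $\Rea\tE$ on $\Gamma$ form an interval in $\pi(S_1)$, and the same argument applies to the imaginary part. So any two values of $\tE$ on $\Gamma$ differ by at most $4K_p\eps$.

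\paragraph{Step 2: cancelling the forces on the boundary.}
Take $z^1,\dots,z^q$ from Lemma~\ref{lem:moments}. The equations
\begin{equation}\label{eq:cancel}
 \sum_ic_i=0,\qquad\sum_ic_i\nabla_y\tE(z^i,y)=0
\end{equation}
impose at most $\ell+1<q$ linear conditions on $c$, so they have a solution with $|c|=1$. Put $\theta=e^{-p^{3/4}}$. The lower bound in Lemma~\ref{lem:moments} exceeds $2\theta$. Use \eqref{eq:trunc} and multiply $c$ by a phase. For some $k<q\ell$ we then have
\begin{gather}
 \Rea\sum_ic_i\tM_k(z^i,y)\ge\theta,\label{eq:slope}\\
 |\nabla_z\tE(z^i,y)|\le2\eps,\qquad|\tE(z^i,y)-\tE(z^1,y)|\le4K_p\eps\qquad(1\le i\le q).\label{eq:near}
\end{gather}

\paragraph{Step 3: the measure of the exceptional parameters.}
Fix $k<q\ell$ and all $\xi_j$ with $j\ne k$. Let $S_2$ be the set of tuples $(\xi_k,z^1,\dots,z^q,y,c)$ with $\xi_k\in[-1,1]$, $z^i,y\in\Dc_3$ and $|c|\le1$ that satisfy \eqref{eq:cancel}--\eqref{eq:near}. Apply Lemma~\ref{lem:select}(a), with $\pi$ the projection to $\xi_k$. Along the selection, put
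\[
 \Theta=\sum_ic_i\tE(z^i,y).
\]
By \eqref{eq:cancel} and \eqref{eq:near}, $|\Theta|\le4qK_p\eps$. Differentiate in $\xi_k$. The coefficient of $\dot y$ vanishes by \eqref{eq:cancel}, and $\sum_i\dot c_i=0$. Thus
\[
 \dot\Theta=\frac\kappa{k!}\sum_ic_i\tM_k(z^i,y)+\sum_i\dot c_i\bigl[\tE(z^i,y)-\tE(z^1,y)\bigr]+\sum_ic_i\nabla_z\tE(z^i,y)\cdot\dot z^i .
\]
Take real parts, use \eqref{eq:slope} and \eqref{eq:near}, and integrate over the at most $K_p$ intervals. This gives
\[
 \frac{\kappa\theta}{k!}\meas\pi(S_2)\le8qK_p^2\eps+6K_p^2\eps\le K_p^3\eps .
\]
Since $k!/\kappa\le K_p$, we obtain $\meas\pi(S_2)\le K_p^4\eps/\theta$.

The event $\{\xi_k\in\pi(S_2)\}$ is closed in the product topology, so Fubini's theorem applies. There are at most $K_p$ values of $k$ and at most $K_p$ types. Hence the conclusion holds for the given $p$ outside an event of probability at most $K_p^6\eps/\theta\le e^{-p/2}$. Let $p_0$ be the least integer above the deterministic threshold such that none of these events with $p\ge p_0$ occurs. Summing over $p$ gives the tail bound.\qed

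\section{Volume bound for the varieties of equilibria}\label{sec:volume}

In this section $\xi$ is fixed with $p_0<\infty$. Letting $p\to\infty$ in Proposition~\ref{prop:small} shows that the fibers of $Y_B(r)$ over the boundary variables are totally disconnected for $r\le3$. These fibers are analytic sets, so they are discrete. Since $Y_B(r)$ is defined by $|B|$ equations, it is empty or has pure dimension $|\partial B|$.

\begin{proposition}\label{prop:merge}
Let $B$ have size at most $\ell$, where $\ell\ge4$. Let $r\ge2$ and $r'=r+2/\ell\le3$.
\begin{enumerate}[label=(\alph*)]
\item We have $v_B(r)\le(p_0\ell)^{C\ell}$.
\item Let $B$ be partitioned into blocks $B_1,\dots,B_h$ with finite $v_{B_a}(r')$, and put $k=\sum_a|\partial B_a|$. Then
\[
 v_B(r)\le(p_0\ell)^{Ck}\prod_av_{B_a}(r').
\]
\end{enumerate}
\end{proposition}

Put $b=|\partial B|$. We compute volumes by Wirtinger's formula \cite{Chi89}:
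\begin{equation}\label{eq:wirtinger}
 v_B(r)=\sum_{\substack{I\subset B\cup\partial B\\|I|=b}}\ \int_{\D_r^I}\#\{x\in Y_B(r):x_I=c\}\,dc .
\end{equation}
Proposition~\ref{prop:small} concerns only the slices with $I=\partial B$. We first transfer it to most slices in the other directions.

\subsection{Slices in other directions}

\begin{lemma}\label{lem:slices}
Let $I\subset B\cup\partial B$ with $|I|=b$, and let $p\ge\max(p_0,\ell^A)$ be an integer. There is a Borel set $\mathcal E_p\subset\C^I$ of measure at most $e^{-\sqrt p/2}$ with the following property. For $c\notin\mathcal E_p$, every connected subset of
\begin{equation}\label{eq:slice}
 \{x\in\Dc_3^{B\cup\partial B}:x_I=c,\ |F(x)|\le e^{-p}/4\}
\end{equation}
has diameter less than $1/(2\ell)$.
\end{lemma}

\begin{proof}
Let $S=\{x\in\Dc_3^{B\cup\partial B}:|\nabla_z\tE(x)|\le\eps/2\}$. By \eqref{eq:trunc}, $S$ contains \eqref{eq:slice}, and $|F|\le3\eps/4$ on $S$. Let $\lambda$ be the real or imaginary part of a variable outside $I$. Let $\pi_\lambda(x)=(x_I,\lambda(x))\in\R^{2b+1}$. We claim that
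\begin{equation}\label{eq:thin}
 v:=\meas\pi_\lambda(S)\le K_p\rho .
\end{equation}

Assume $v>0$. By Lemma~\ref{lem:select}(b), there is a continuous semialgebraic selection $s$ over a cube of side $a=v/K_p$ in $\R^{2b+1}$. Compose $s$ with the projection to $\C^{\partial B}=\R^{2b}$. Cover $\R^{2b}$ by a locally finite family of closed boxes of diameter at most $\sigma$, with no point in more than $2b+1$ of them. The connected components of their preimages form a finite closed cover of the cube, again of multiplicity at most $2b+1$.

Lebesgue's covering theorem \cite{HW41} states that a finite closed cover of an $n$-cube, no member of which meets two opposite faces, has multiplicity at least $n+1$. So one of our components meets two opposite faces. Its image under $s$ is a connected subset of $S$ of diameter at least $a$, on which the boundary variables vary by at most $\sigma$. Replace the boundary variables by their values at one point of this set. For small $\sigma$ we obtain a connected set of diameter at least $a$ on which $y$ is constant and $|F|\le\eps$. Proposition~\ref{prop:small} gives $a\le\rho$, which proves \eqref{eq:thin}.

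Let $\mathcal E_p$ consist of those $c$ for which, for some $\lambda$, the fiber of $\pi_\lambda(S)$ over $c$ has length at least $1/(4\ell)$. If \eqref{eq:slice} contains a connected set of diameter at least $1/(2\ell)$, then $c\in\mathcal E_p$. There are at most $2\ell$ choices of $\lambda$. By Fubini's theorem, $\meas\mathcal E_p\le8\ell^2K_p\rho\le e^{-\sqrt p/2}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:merge}}

We begin with (b). Let
\[
 X=\prod_aY_{B_a}(r')\subset\D_{r'}^\nu,\qquad\nu=|B|+k\le C\ell,
\]
where each factor has its own copy of its variables. We may assume that $X$ is nonempty. It has pure dimension $k$ and volume $\prod_av_{B_a}(r')$. If $k=0$, then $X=Y_B(r')$ and there is nothing to prove, so assume $k\ge1$.

The coordinates of $X$ are copies of the variables in $B\cup\partial B$, and each such variable has at least one copy. Choose one \emph{master} copy of each, and let $\mu:\C^\nu\to\C^{B\cup\partial B}$ be the projection to the master copies. There remain $\nu-|B|-b=k-b$ other copies.

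Fix $I$ as in \eqref{eq:wirtinger} and $c\in\D_r^I$. Let $6G:\D_{r'}^\nu\to\C^k$ have as components the $k-b$ differences between a copy and its master, and the $b$ components of $\mu(x)_I-c$. Then $|G|\le1$. The equations defining $Y_B$ are those defining all the $Y_{B_a}$. Hence $\mu$ maps the zeros of $G$ in $X\cap\D_r$ bijectively onto $\{x\in Y_B(r):x_I=c\}$.

Put $p_*=\lceil\max(p_0,\ell^A)\rceil$, and let $p=p(c)$ be the least integer $p\ge p_*$ with $c\notin\mathcal E_p$. It exists for almost every $c$. We claim that every connected set $\Gamma\subset\{x\in X:|G(x)|\le e^{-2p}\}$ has diameter less than $1/\ell$.

To see this, map $\Gamma$ by $\mu$ and then reset the coordinates in $I$ to $c$. The image of $x\in\Gamma$ differs from each factor of $x$ by at most $12e^{-2p}$ in every variable of that factor. Each component of $F$ vanishes at the corresponding factor, so $|F|\le Ce^{-2p}\le e^{-p}/4$ on the image. The image is thus a connected subset of \eqref{eq:slice}. By Lemma~\ref{lem:slices}, $\Gamma$ has diameter less than $1/(2\ell)+24e^{-2p}\le1/\ell$.

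Proposition~\ref{prop:jensen}, with radius $r'$ and $\delta=1/\ell$, now gives
\[
 \#\{x\in Y_B(r):x_I=c\}\le\bigl(C\ell^6p(c)\bigr)^k\vol(X).
\]
For $p\ge p_*$ we have $(p+1)^k\le K_p$, and $p(c)=p+1$ implies $c\in\mathcal E_p$. Therefore
\[
 \int_{\D_r^I}p(c)^k\,dc\le(9\pi)^bp_*^k+\sum_{p\ge p_*}K_pe^{-\sqrt p/2}\le(9\pi)^bp_*^k+1 .
\]
There are at most $\ell^b$ sets $I$, and $b\le k$. Substituting in \eqref{eq:wirtinger} proves (b).

For (a), take $X=\D_{r'}^{B\cup\partial B}$ and $G=C^{-1}(F,\,x_I-c)$. Now $X$ has dimension $k=|B|+b\le\ell$ and volume at most $(9\pi)^\ell$. Resetting the coordinates in $I$ to $c$ maps $\{|G|\le e^{-2p}\}$ into \eqref{eq:slice} and moves points by at most $Ce^{-2p}$. The rest of the argument is unchanged.\qed

\section{Proof of the main theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:local}}

Let $p_0$ be as in Proposition~\ref{prop:small}. Consider a local system with $n\ge1$ free variables, and choose $J\ge0$ with $2^J\ge n$. For a shift $a\in[0,2^J)^d$ and $0\le j\le J$, let $\mathcal P_j$ be the partition of the free variables by the half-open cubes of the grid $a+2^j\Z^d$. Let $\mathcal P_{J+1}$ consist of the single block of all free variables. These partitions are nested. By (L), blocks of $\mathcal P_j$ have size at most $\ell_j=4\Delta^32^{jd}$, for $0\le j\le J+1$.

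Put $k_j=\sum_{B\in\mathcal P_j}|\partial B|$. This is at most the number of ordered pairs of free variables that share a term and lie in different blocks of $\mathcal P_j$. At most $\Delta^2n$ ordered pairs share a term. For a uniformly random shift, each is separated by $\mathcal P_j$ with probability at most $d\Delta2^{-j}$. We can therefore choose the shift so that
\begin{equation}\label{eq:shift}
 \sum_{j=0}^J(j+1)k_j\le Cn .
\end{equation}

Let $R_j=2+2^{-j-1}$ for $j\ge-1$, so that $R_{-1}=3$ and $R_{j-1}-R_j\ge2/\ell_j$. Put $\mathcal V_j=\prod_{B\in\mathcal P_j}v_B(R_j)$. Proposition~\ref{prop:merge} and the monotonicity of $v_B$ give
\[
 \mathcal V_0\le p_0^{Cn},\qquad
 \mathcal V_{j+1}\le(p_0\ell_{j+1})^{Ck_j}\mathcal V_j\le p_0^{C(j+1)k_j}\mathcal V_j .
\]
By \eqref{eq:shift}, $\mathcal V_{J+1}\le p_0^{Cn}$. The last block has empty boundary, so $\mathcal V_{J+1}$ is the number of critical points in $\D_{R_{J+1}}^n\supset\Dc_2^{\,n}$.\qed

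\subsection{Proof of Theorem~\ref{thm:pair}}

Let $h>0$ be small in terms of $d,r_0,r_c,\Omega$ and $\eta$, with $1/h$ an integer. Round each particle of an equilibrium to the grid $h\Z^d$, writing $x_i=a_i+hz_i$ with $z_i\in[-1,1]^d$. Distinct particles have distinct centers $a_i$. The coordinates of $z_i$ are our variables, located at $a_i$.

In a container, the variables of the particles of $\omega$ are frozen, and we keep only bonds with a mobile endpoint and the particles that are mobile or occur in them. For a cluster, we first apply an isometry so that, in the rigid ordering, the $k$-th particle lies in $\R^{k-1}\times\{0\}$ for each $k\le d$. We freeze the coordinates that this makes zero.

Put $w(u)=(r_c^2-u)^m$. To each bond $\{i,j\}$ associate the term
\[
 u_{ij}=(x_i-x_j)\cdot(x_i-x_j),\qquad f_{ij}=w(u_{ij})g(u_{ij}),
\]
where the dot denotes the bilinear product. On $\D_4$, the function $u_{ij}$ stays within $O(h)$ of $[r_0^2,r_c^2]$, and so takes values in $\Omega$. Only finitely many differences $a_i-a_j$ occur. Hence the terms come from a finite list, and (L) holds for a suitable $\Delta$. Pairs that are not bonds exert no force. So the equilibrium is a critical point of the energy \eqref{eq:local} of this system.

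We check (R). Let $x,x'$ be the complex positions given by two points of $\Dc_3$ that agree outside $B$. For a bond $\{i,j\}$, put $e_{ij}=(x_i-x_j)+(x_i'-x_j')$. Then
\[
 e_{ij}\cdot(x_i-x_i')=u_{ij}(x)-u_{ij}(x')+e_{ij}\cdot(x_j-x_j').
\]
Let $j$ run over the bonds of particle $i$ supplied by the definition of rigidity. Restricted to the free coordinates of $i$, the vectors $e_{ij}$ form a square matrix. It is within $O(h)$ of twice a matrix whose singular values are at least $\eta$, so its inverse is bounded by $C$. Thus
\[
 |x_i-x_i'|\le C\Bigl(\max_t|u_t(x)-u_t(x')|+\max_{j\text{ earlier than }i}|x_j-x_j'|\Bigr).
\]
At most $|B|$ particles have $x_i\ne x_i'$. Induction along the ordering gives (R), after enlarging $\Delta$.

It remains to count the local systems that arise. In a container with given $\omega$, the system is determined by a subset of $O(L^d)$ grid points and a subset of $O(L^d)$ possible bonds. This gives at most $C^{L^d}$ systems, each with $O(L^d)$ free variables.

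For a cluster, the centers form a set of $N$ grid points that contains the origin and is connected by steps of bounded length. Traversing a spanning tree shows that there are at most $C^N$ such sets. There are at most $C^N$ choices for the bonds and for the first $d$ particles.

Different equilibria with the same local system give different critical points. Theorem~\ref{thm:local} therefore proves both bounds with $Z=p_0^C$, and the tail of $p_0$ gives \eqref{eq:tail}.\qed

\subsection{Proof of Theorem~\ref{thm:periodic}}

For (a), round the positions as above, with $h$ small also in terms of the domain of holomorphy of $V$. Take $w\equiv1$. Keep the functions $f_{ij}$ of the bonds, but pair each with $u\equiv0$. For each mobile particle $x$, add the term $(V(x),0)$ and, for each coordinate $x_k$, the terms
\[
 (0,\cos2\pi x_k),\qquad(0,\sin2\pi x_k).
\]
Terms with $u\equiv0$ contribute only a constant to the random part of \eqref{eq:local}. The terms come from a finite list because $1/h$ is an integer. The map $x_k\mapsto\cos2\pi x_k+\mathrm i\sin2\pi x_k$ is uniformly bi-Lipschitz on discs of radius $3h$ with real centers. This gives (R) for every configuration. There are again at most $C^{L^d}$ systems, and Theorem~\ref{thm:local} applies.

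For (b), round each spin coordinate to $h\Z/\Z$, and freeze the spins outside $\Lambda$. Use the terms $(\Phi,0)$ for the translates of $W$ that meet $\Lambda$, together with the same trigonometric terms at the sites of $\Lambda$. Conditions (L) and (R) hold as in (a). For a given boundary condition there are $h^{-q|\Lambda|}$ systems, each with $q|\Lambda|$ free variables. Theorem~\ref{thm:local} completes the proof.\qed

\appendix

\section{Proof of auxiliary results}\label{app:aux}

\subsection{Proof of Proposition~\ref{prop:jensen}}\label{app:jensen}

Let $U$ be a connected component of $\{x\in X:|G(x)|<e^{-p}\}$ that contains a zero of $G$ in $\D_{r-2\delta}$. By hypothesis, $U$ is relatively compact in $\D_{r-\delta}$. Hence $G:U\to\D_{e^{-p}}^k$ is proper. A proper holomorphic map from an analytic set of pure dimension $k$ in a domain to a $k$-dimensional polydisc is a finite branched covering \cite[Chapter~1]{Chi89}. In particular, there is an integer $m_U$ such that almost every point has exactly $m_U$ preimages, and no point has more.

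Normalize $dd^c$ so that $dd^c\log|\zeta|$ is the unit mass at $0$. Choose a smooth radial subharmonic function $\varphi$ on $\C$ with $\varphi(\zeta)=\log|\zeta|$ for $|\zeta|\ge e^{-p-1}$ and $\varphi\ge-p-2$. Then $dd^c\varphi$ is a smooth probability measure supported in $\D_{e^{-p}}$. The functions $\varphi_i=\varphi\circ G_i$ are smooth and plurisubharmonic, and $|\varphi_i|\le p+2$. By the area formula, the number of zeros is at most
\begin{equation}\label{eq:MA}
 \sum_Um_U\le\int_{X\cap\D_{r-\delta}}dd^c\varphi_1\wedge\dots\wedge dd^c\varphi_k .
\end{equation}

Let $\beta$ be the Euclidean K\"ahler form, and put $t_i=r-\delta+i\delta/k$. Taking a product of cutoffs in one variable, we get $\chi_i\ge0$ with compact support in $\D_{t_i}$, equal to $1$ on $\D_{t_{i-1}}$, and satisfying $\pm dd^c\chi_i\le C\nu k^2\delta^{-2}\beta$. For any closed positive current $T$ of bidimension $(1,1)$,
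\[
 \int_{\D_{t_{i-1}}}dd^c\varphi_i\wedge T\le\int\chi_i\,dd^c\varphi_i\wedge T=\int\varphi_i\,dd^c\chi_i\wedge T\le\frac{Cp\nu k^2}{\delta^2}\int_{\D_{t_i}}\beta\wedge T .
\]
By Lelong's theorem the current of integration $[X]$ is closed and positive. So we may apply this inequality for $i=1,\dots,k$, with
\[
 T=[X]\wedge\beta^{i-1}\wedge dd^c\varphi_{i+1}\wedge\dots\wedge dd^c\varphi_k .
\]
Thus \eqref{eq:MA} is at most $(Cp\nu k^2/\delta^2)^k\int_X\beta^k$. Finally, $\int_X\beta^k=k!\vol(X)$ and $k\le\nu$.\qed

\subsection{Proof of Lemma~\ref{lem:select}}\label{app:select}

Write points of $S$ as $(t,x)$, and let $S_t$ be the fiber over $t$. The symbols $K_1,K_2,\dots$ denote quantities of the form $D^{(m+n)^{O(1)}}$.

A nonempty compact set has a unique nearest point to almost every $a\in\R^n$. By Fubini's theorem, we can fix $a$ so that the nearest point of $S_t$ to $a$ is unique for almost every $t\in\pi(S)$. Let $H_i$ be the set of pairs $(t,x_i)$ such that $x_i$ is the $i$-th coordinate of a nearest point.

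The set $H_i$ is defined by a formula with one existential and one universal block, each of at most $n$ variables. We use effective quantifier elimination \cite[Theorem~14.16]{BPR06} in the following form. A formula with two quantifier blocks and $N$ variables in all, involving $O(D)$ real polynomials of degree $O(D)$, is equivalent to a Boolean combination of sign conditions on $D^{O(N^3)}$ polynomials of degree $D^{O(N^2)}$.

Let $P_i(t,x_i)$ be the square-free part of the product of the nonzero polynomials obtained for $H_i$. Let $R_i(t)$ be the product of its leading coefficient and its discriminant with respect to $x_i$. If $P_i$ does not involve $x_i$, let $R_i=P_i$. Then $R=\prod_iR_i$ is nonzero, and $R$ and all $P_i$ have degree at most $K_1$.

Over a connected component $U$ of $\{R\ne0\}$, the real roots of $P_i$ form finitely many disjoint analytic graphs. Each polynomial describing $H_i$ has constant sign on each graph and on each complementary band. Hence the part of $H_i$ over $U$ is a union of graphs and bands. Almost every fiber has at most one point, so this part is empty or a single graph. Each $H_i$ projects onto $\pi(S)$. So either $U$ misses $\pi(S)$, or $U\subset\pi(S)$ and the nearest point is an analytic semialgebraic selection over $U$.

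For (a), the polynomial $R$ has at most $K_1$ roots, which bounds the number of intervals. For all but finitely many $\zeta$, the polynomial $P_i(\cdot,\zeta)$ is nonzero, so $x_i(t)$ takes the value $\zeta$ at most $K_1$ times. Its total variation is therefore at most $2DK_1$. Summing over the coordinates proves (a).

For (b), let $0<\alpha\le1$, and put
\[
 Z_0=\{R=0\}\cap[-D-1,D+1]^m,\qquad Z_i=Z_0+[-\alpha,\alpha]^i\times\{0\}.
\]
The intersection of $Z_{i-1}$ with a line is a projection of a set in at most $m+1$ variables, defined by $R=0$ and $O(m)$ linear inequalities. By the Thom--Milnor bound \cite{Mil64}, it has at most $K_2$ components. Integrating over lines in the $i$-th direction gives
\[
 \meas Z_i\le\meas Z_{i-1}+2\alpha K_2(2D+4)^{m-1}.
\]
Since $\meas Z_0=0$, we obtain $\meas Z_m\le K_3\alpha$. Choose $c_0$ so that $K>\max(K_3,(2D)^m)$, and take $\alpha=v/K$. Then there is $t\in\pi(S)\setminus Z_m$. The cube $t+[-\alpha,\alpha]^m$ misses $\{R=0\}$, so it lies in a component $U\subset\pi(S)$.\qed

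\subsection{Configurations without cavities}

\begin{lemma}\label{lem:dense}
Let $R\le r_c/(7d)$. Suppose that every closed ball of radius $R$ centered within distance $r_c$ of the container meets $X\cup\omega$. Then $X$ is $R$-rigid.
\end{lemma}

\begin{proof}
Order the mobile particles by their first coordinate. Let $v_1=e_1$ and $v_k=e_1+e_k$ for $2\le k\le d$. The inverse of the matrix with rows $v_k$ has norm at most $1+\sqrt{d-1}\le2\sqrt d$. For $x\in X$, choose a particle within distance $R$ of each point $x-4dRv_k$. These particles have smaller first coordinate than $x$, and their distance to $x$ is at most $4\sqrt2\,dR+R<r_c$. The singular values of the matrix of bond vectors are at least $4dR/(2\sqrt d)-\sqrt d\,R\ge R$.
\end{proof}

\end{document}
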